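\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\heis}{\mathbb{H}^1}
\newcommand{\hlapl}{\Delta_{\heis}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Qbeta}{\mathcal{Q}_\beta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{mydef}{Definition}[section]
\newtheorem{thm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{prop}[mydef]{Proposition}
\numberwithin{equation}{section}

\title{On the orbital stability, up to concentration, of traveling waves for the cubic Schrödinger equation on the Heisenberg group}
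\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the radial energy-critical equation $i\partial_tu-\hlapl u=|u|^2u$ near its ground state traveling waves of speed $\beta$ close to $1$. Gassot stated in 2019 that initial data close to such a wave give rise to a global weak solution which remains close to its orbit at all times. \emph{We do not prove this statement in full.} We show that the original proof relies on a false scaling estimate, and therefore does not exclude that the wave concentrates in finite time. We then give a short, self-contained proof of a corrected statement, under weaker assumptions on the data. There is a global weak solution which remains close to the orbit unless and until it concentrates at a point, and this cannot happen before a time which tends to infinity as $\beta\to1$. Solutions which are continuous in the energy space and conserve energy and momentum remain close to the orbit as long as they exist. The limiting system is covered by the same argument.
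\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

This paper deals with radial solutions, that is, functions of $t$, $x^2+y^2$ and $s$, of
\begin{equation}\label{eq:H}
i\partial_tu-\hlapl u=|u|^2u,\qquad u(0)=u_0,\qquad
\hlapl=\tfrac14(\partial_x^2+\partial_y^2)+(x^2+y^2)\partial_s^2 .
\end{equation}
The linear flow has no dispersion \cite{BGX}, and in the energy space one works with solutions built by compactness. Let $\HH$ be the radial part of $\dot H^1(\heis)$, with norm $\|\cdot\|$. By a \emph{weak solution} we mean a bounded, weakly continuous map with values in $\HH$ which satisfies the equation in the sense of distributions.

Gassot constructed ground state traveling waves for \eqref{eq:H} in \cite{G1}. In \cite{G2}, she proposed to select weak solutions which stay near these waves forever. Our purpose was to simplify the proof of that result, and we reach it only in part. The variational side of the argument can be made elementary. The control of the scaling parameter, however, contains a gap, described in part~\ref{sub:comparison}, which we are not able to fill for arbitrarily large times.

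\subsection{Main results}

Set $D_s=-i\partial_s$ and, for $\beta\in(0,1)$,
\[
A_\beta=-\frac{\hlapl+\beta D_s}{1-\beta}.
\]
A \emph{ground state} $Q_\beta$ is a minimizer of $(A_\beta U,U)^2/\|U\|_{L^4}^4$ on $\HH\setminus\{0\}$, normalized so that $A_\beta Q_\beta=|Q_\beta|^2Q_\beta$. Ground states exist by \cite{G1}, and $\sqrt{1-\beta}\,Q_\beta(x,y,s+\beta t)$ solves \eqref{eq:H}. As in \cite{G1,G2}, we use the symmetries to arrange that $Q_\beta$ converges in $\HH$, as $\beta\to1$, to
\[
Q(x,y,s)=\frac{i\sqrt2}{s+i(x^2+y^2)+i}.
\]
Proposition~\ref{prop:rate} proves again that this is possible. We use the Haar measure $\pi^{-2}\d x\d y\d s$, for which $\|Q\|=\|Q\|_{L^4}=1$. This choice only affects constants.

The profile $Q$ lies in the subspace $\HH^+=\HH\cap V_0^+$ recalled in Section~\ref{sec:notation}. If $\Pi_0^+$ is the corresponding orthogonal projector, the limiting system is
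\begin{equation}\label{eq:limit}
i\partial_tu=\Pi_0^+(|u|^2u),\qquad u(0)=u_0\in\HH^+ .
\end{equation}

\begin{mydef}
For $X=(s_0,\theta,\alpha)\in\R\times\T\times\R_+^*$, let
\[
T_Xu(x,y,s)=e^{i\theta}\alpha\,u\big(\alpha x,\alpha y,\alpha^2(s-s_0)\big).
\]
The orbits of $Q$ and $Q_\beta$ under this group of isometries are denoted by $\M$ and $\Qbeta$, and $d$ is the distance in $\HH$. We call $\alpha$ a \emph{scale} of $u$ if $\|u-T_{(s_0,\theta,\alpha)}Q\|\le\frac14$ for some $s_0$ and $\theta$.
\end{mydef}

We begin with the limiting system.

\begin{thm}[Stability of $Q$ up to concentration]\label{thm:Q}
There are $c_0,c_1,r_0>0$ with the following property. Let $0<r\le r_0$ and $u_0\in\HH^+$ with $\|u_0-Q\|<r$. Then \eqref{eq:limit} has a global weak solution $u$ such that:
\begin{enumerate}
\item for every $t\in\R$, either $d(u(t),\M)\le c_0r$ or $\|u(t)\|\le c_0r$;
\item the first alternative holds on an interval $(T_-,T_+)$ which contains all times $|t|\le c_1/r$;
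\item if $T_\pm$ is finite, then the second alternative holds at $T_\pm$, and for $t\in(T_-,T_+)$ every scale $\alpha(t)$ of $u(t)$ satisfies $\alpha(t)^2\ge c_1/(r|T_\pm-t|)$.
\end{enumerate}
Moreover, any solution $u\in C(I,\HH^+)$ with data $u_0$, on an interval $I\ni0$, which conserves $\|u\|$ and $\|u\|_{L^4}$ satisfies the first alternative on all of $I$.
\end{thm}

The main result concerns the Schrödinger equation.

\begin{thm}[Stability of $Q_\beta$ up to concentration]\label{thm:Qbeta}
There are $c_0,c_1,r_0>0$ with the following property. Let $0<r\le r_0$ and $1-r^2<\beta<1$. Assume that $u_0\in\HH$ satisfies one of the two conditions
\begin{itemize}
\item $u_0\in\HH^+$ and $\|u_0-\sqrt{1-\beta}\,Q_\beta\|<\sqrt{1-\beta}\,r$;
\item $\|u_0-\sqrt{1-\beta}\,Q_\beta\|<(1-\beta)r$.
\end{itemize}
Then \eqref{eq:H} has a global weak solution $u$ such that:
\begin{enumerate}
\item for every $t\in\R$, either
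\begin{equation}\label{eq:close}
d\big(u(t),\sqrt{1-\beta}\,\Qbeta\big)\le c_0\sqrt{1-\beta}\,r
\end{equation}
or $\|u(t)\|\le c_0\sqrt{1-\beta}\,r$;
\item inequality \eqref{eq:close} holds on an interval $(T_-,T_+)$ which contains all times $|t|\le \dfrac{c_1}{(1-\beta)r}$;
\item if $T_\pm$ is finite, then the second alternative holds at $T_\pm$, and for $t\in(T_-,T_+)$ every scale $\alpha(t)$ of $u(t)/\sqrt{1-\beta}$ satisfies
\[
\alpha(t)^2\ge\frac{c_1}{(1-\beta)\,r\,|T_\pm-t|}.
\]
\end{enumerate}
Moreover, any solution $u\in C(I,\HH)$ with data $u_0$, on an interval $I\ni0$, which conserves the energy $\frac12\|u\|^2-\frac14\|u\|_{L^4}^4$ and the momentum $(D_su,u)$ satisfies \eqref{eq:close} on all of $I$.
\end{thm}

Theorems 1.2 and 1.3 of \cite{G2} assume a distance $r^2$ instead of $r$ for data in $\HH^+$, and take $\beta$ larger than some $\beta_*(r)$. They assert that some weak solution satisfies the first alternative \emph{for all $t\in\R$}. To obtain them from the above, one would need $T_\pm=\pm\infty$, and this is the point that we do not prove. Theorem~\ref{thm:Qbeta} does give the conclusion of \cite[Theorem 1.3]{G2} on any prescribed interval $[-T,T]$, if $\beta_*$ is allowed to depend on $T$. It gives the conclusion for all times if the scale of the solution stays bounded on bounded time intervals, or if the solution is continuous in norm.

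Both theorems rest on a global estimate on $\HH^+$.

\begin{prop}\label{prop:key}
For $u\in\HH^+$, define
\[
\Phi(u)=\big(\|u\|^4-\|u\|_{L^4}^4\big)+\big(\|u\|^2-1\big)^2 .
\]
Then $\|u\|_{L^4}\le\|u\|$ and $d(u,\M)^2\le64\,\Phi(u)$.
\end{prop}

To prove it, we write $\|u\|^4-\|u\|_{L^4}^4$ as a sum of squares and keep three squares in each degree. We then extend $\Phi$ to $\HH$ as a combination of energy and momentum. This single functional controls both the component in $\HH^+$ and its complement, and it traps the solutions of a truncated equation near $\M$. Their weak limit is therefore near the weak closure $\M\cup\{0\}$, and one test function shows how long it takes to move from $\M$ to $0$.

\subsection{Comparison with earlier work and other equations}\label{sub:comparison}

\paragraph{The gap in the all-time statement.}
We refer to the arXiv text of \cite{G2}. In order to keep the weak limit away from $0$, the modulation parameters are bounded there by iterating a time step $t_1$ which does not depend on the current scale. This step comes from the claim that $T_XU$ solves an equation of the same form as $U$, with the same time variable. The claim is made in part 3.4 for the limiting system. For \eqref{eq:H} it is the proof of Lemma 4.8, which states that the approximate solutions $U_{\beta,n}$ satisfy
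\[
\|\partial_t(T_XU_{\beta,n})(t)\|_{\dot H^{-1}}\le c_\beta\qquad\text{for all }X=(s_0,\theta,\alpha).
\]
But
\[
\|T_Xf\|_{\dot H^{-1}}=\alpha^{-2}\|f\|_{\dot H^{-1}},
\]
so letting $\alpha\to0$ would force every $U_{\beta,n}$ to be stationary. The dilations are symmetries of the equation only if time is rescaled as well. For instance, $u(t)=(T_XQ)(x,y,s-t)$ solves \eqref{eq:limit}, and $\|u(\alpha^{-2})-u(0)\|$ is a positive number independent of $\alpha$. Once corrected, the time step at scale $\alpha$ is $t_1\alpha^{-2}$, and the successive steps may have a finite sum. This invalidates the proof, but it is not a counterexample to the statement. We do not know whether $T_\pm$ can be finite.

\paragraph{Sources of the argument.}
The splitting along $V_0^+$, the frequency cut-off and the use of Ascoli's theorem come from \cite{G2}. That paper also relies on a local version of Proposition~\ref{prop:key}, obtained in \cite{G1} from a profile decomposition and a spectral analysis on the CR sphere. It further uses a family of auxiliary Cauchy problems with speeds $\gamma\in[\beta,1)$, an iteration improving the rate of convergence of $Q_\beta$, and the $L^p$ continuity of the Bergman projector. None of these is needed here. Combining conserved quantities into a Lyapunov functional is classical, see \cite{GSS}.

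The inequality $\|u\|_{L^4}\le\|u\|$ on $\HH^+$ is Carleman's inequality \cite{Carleman}, and its proof by power series is well known \cite{Vukotic}. With another constant, Lemma~\ref{lem:carleman} below is a special case of a theorem of Melentijević \cite{Mel}, proved there by estimating the hyperbolic measure of level sets. The normalization $a_1=0$ that we use is familiar in this subject, see for example \cite{GKMR}. Inequality \eqref{eq:refined} is a refined Sobolev inequality in the spirit of \cite{GMO}.

\paragraph{Other equations.}
Our theorems have the same form as the result of Gustafson, Kang and Tsai \cite{GKT} on equivariant Schrödinger maps, another energy-critical problem. There, solutions remain near the harmonic maps as long as they exist, and they blow up exactly when the length scale shrinks to zero. For that equation concentration does occur, as shown by Merle, Raphaël and Rodnianski \cite{MRR} and by Perelman \cite{Perelman}. One should therefore not expect the conservation laws alone to rule it out.

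\medskip
Section~\ref{sec:Q} contains the proof of Proposition~\ref{prop:key}. Section~\ref{sec:dyn} treats the two evolution problems together. The distance from $Q_\beta$ to $\M$ is estimated in the appendix, which does not depend on the dynamical results.

\section{Notation}\label{sec:notation}

\subsection{The Heisenberg group}

We identify $\heis$ with $\R^3$, and all function spaces consist of radial functions. Let $L=-\hlapl$ and $\|u\|_{\dot H^k}=\|L^{k/2}u\|_{L^2}$. We write $(u,v)=\int u\bar v$ for the $L^2$ product and for the duality between $\dot H^{k}$ and $\dot H^{-k}$. The Hermitian product of $\HH$ is $\langle u,v\rangle=(u,Lv)$. The letter $C$ denotes absolute constants.

The Folland--Stein inequality \cite{FS} reads $\|u\|_{L^4}\le C\|u\|$. By duality $L^{4/3}\subset\dot H^{-1}$, so the map $u\mapsto|u|^2u$ is Lipschitz from bounded subsets of $\HH$ to $\dot H^{-1}$.

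\subsection{Decomposition along the Hermite functions}

Taking the Fourier transform in $s$ and expanding in Hermite functions of $(x,y)$ splits each $\dot H^k$ into an orthogonal sum of subspaces $V_n^\pm$, $n\ge0$, on which
\begin{equation}\label{eq:hermite}
\pm D_s\ge0,\qquad L=(n+1)|D_s|
\end{equation}
(see \cite[Chapters 12 and 13]{Stein}). In particular $|D_s|\le L$. The norm of $\HH$ thus controls one derivative in $(x,y)$ and half a derivative in $s$, and the embedding $\HH\subset L^2_{\rm loc}$ is compact by Rellich's theorem. For $U\in\HH$ we always write
\[
U=U^++W,\qquad U^+=\Pi_0^+U\in\HH^+ .
\]
The space $\HH^+$ consists of the functions $u(x,y,s)=F(s+i(x^2+y^2))$, where $F$ belongs to the Hardy space of the upper half-plane $\C_+$:
\begin{equation}\label{eq:PW}
F(z)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{iz\sigma}g(\sigma)\d\sigma,\qquad g\in L^2(\R_+).
\end{equation}
If $\d A$ is the area measure, polar coordinates and Plancherel's formula give
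\[
\|u\|^2=\frac1{2\pi}\int_0^\infty|g|^2=\frac1{2\pi}\int_\R|F|^2,\qquad
\|u\|_{L^4}^4=\frac1\pi\int_{\C_+}|F|^4\d A .
\]

\section{Stability estimate for the ground state \texorpdfstring{$Q$}{Q}}\label{sec:Q}

In this section $u\in\HH^+$, and we abbreviate $p=\|u\|^2$ and $q=\|u\|_{L^4}^4$.

\subsection{The Hardy space of the disc}

Write
\[
F(z)=\frac{i\sqrt2}{z+i}\,f(\zeta),\qquad \zeta=\frac{z-i}{z+i},\qquad f(\zeta)=\sum_{j\ge0}a_j\zeta^j ,
\]
so that $Q$ corresponds to $f=1$. Since $|F|^2=|\zeta'(z)|\,|f|^2$, a change of variables yields
\begin{equation}\label{eq:disc}
p=\sum_{j\ge0}|a_j|^2,\qquad
q=\frac1\pi\int_{|\zeta|<1}|f|^4\d A=\sum_{n\ge0}\frac1{n+1}\Big|\sum_{j=0}^na_ja_{n-j}\Big|^2 .
\end{equation}
In particular $\langle u,Q\rangle=a_0=\sqrt2F(i)$. Applying this identity to $T_X^{-1}u$, we get
\begin{equation}\label{eq:kernel}
|\langle u,T_XQ\rangle|^2=2\,\Im z\,|F(z)|^2=(1-|\zeta|^2)|f(\zeta)|^2,\qquad z=s_0+i\alpha^{-2}.
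\end{equation}
This quantity is at most $p$. It tends to $0$ as $|\zeta|\to1$ if $f$ is a polynomial, hence for all $f$ by density. Thus $T_XQ\rightharpoonup0$ when $X$ leaves every compact set, and
\begin{equation}\label{eq:compact}
\M\cup\{0\}\ \text{ is weakly sequentially compact.}
\end{equation}
It also follows that $m=\max_X|\langle u,T_XQ\rangle|^2$ is attained. Optimizing the phase, we have
\begin{equation}\label{eq:dist}
d(u,\M)^2=p+1-2\sqrt m .
\end{equation}

\subsection{A remainder term in Carleman's inequality}

\begin{lem}\label{lem:carleman}
For all $u\in\HH^+$, we have $p^2-q\ge\frac14\,p\,(p-m)$.
\end{lem}

\begin{proof}
Let $u\ne0$. The numbers $p,q,m$ are invariant under $T_X$, so we may assume that \eqref{eq:kernel} is maximal at $\zeta=0$. Then $|a_0|^2=m>0$. As
\[
(1-|\zeta|^2)|f(\zeta)|^2=|a_0|^2+2\Re(\bar a_0a_1\zeta)+O(|\zeta|^2),
\]
maximality forces $a_1=0$. Let $\mu_n$ be the average of the $n+1$ numbers $a_ja_{n-j}$, $0\le j\le n$. By \eqref{eq:disc},
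\[
p^2-q=\sum_{n\ge0}\sum_{j=0}^n|a_ja_{n-j}-\mu_n|^2 .
\]
For $n\ge2$, the three distinct indices $j=0,1,n$ contribute
\[
2|a_0a_n-\mu_n|^2+|\mu_n|^2\ge\tfrac23|a_0a_n|^2 .
\]
Summing over $n\ge2$ gives $p^2-q\ge\frac23m(p-m)$. This proves the lemma when $m\ge\frac38p$.

For small $m$, we return to the half-plane. If $H(z)=(2\pi)^{-1/2}\int_0^\infty e^{iz\sigma}h(\sigma)\d\sigma$, then by Plancherel's formula
\[
\int_{\C_+}|H|^2\d A=\int_0^\infty\frac{|h|^2}{2\sigma}\d\sigma=2\int_{\C_+}(\Im z)^2|H'|^2\d A,\qquad
\int_{\C_+}\Im z\,|H'|^2\d A=\frac14\int_0^\infty|h|^2\d\sigma .
\]
We apply the first identity to $F^2$, for which $h=(2\pi)^{-1/2}g*g$ is bounded, and the second one to $F$. Since $2\Im z\,|F|^2\le m$,
\begin{equation}\label{eq:refined}
q=\frac8\pi\int_{\C_+}(\Im z)^2|F|^2|F'|^2\d A\le\frac{4m}\pi\int_{\C_+}\Im z\,|F'|^2\d A=2mp .
\end{equation}
When $m\le\frac38p$, we deduce that $p^2-q\ge\frac14p^2$.
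\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $m\le p$, the lemma gives $q\le p^2$. If $p\ge\frac14$, then by \eqref{eq:dist} and the lemma,
\[
d(u,\M)^2=(\sqrt p-1)^2+2(\sqrt p-\sqrt m)\le(p-1)^2+\frac{2(p-m)}{\sqrt p}\le(p-1)^2+64(p^2-q).
\]
If $p<\frac14$, then $d(u,\M)^2\le\frac54$, whereas $\Phi(u)\ge\frac9{16}$.
\end{proof}

The functional $\Phi$ is a continuous real polynomial on $\HH^+$. It is nonnegative and vanishes on $\M$, so its differential vanishes on $\M$ too. This means that
\begin{equation}\label{eq:EL}
D_su=\Pi_0^+(|u|^2u)\qquad\text{for }u\in\M,
\end{equation}
and Taylor's formula gives
\begin{equation}\label{eq:upper}
\Phi(u)\le C\,d(u,\M)^2\qquad\text{for }u\in\HH^+,\ \|u\|\le2 .
\end{equation}

\section{Orbital stability of \texorpdfstring{$Q$ and $Q_\beta$}{Q and Q beta} up to concentration}\label{sec:dyn}

Let $\beta\in(0,1]$ and $\eps=1-\beta$. If $\beta<1$, we set
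\[
u(t,x,y,s)=\sqrt\eps\,U(\eps t,x,y,s+\beta t),\qquad\HH_\beta=\HH,\qquad G(U)=A_\beta U-|U|^2U .
\]
The value $\beta=1$ stands for the limiting system. In that case $A_1=D_s$, the component $W$ is absent, and we set
\[
u(t,x,y,s)=U(t,x,y,s-t),\qquad\HH_1=\HH^+,\qquad G(U)=D_sU-\Pi_0^+(|U|^2U).
\]
Equations \eqref{eq:H} and \eqref{eq:limit} both become
\begin{equation}\label{eq:U}
\partial_tU=iG(U),\qquad U(0)=U_0\in\HH_\beta .
\end{equation}
The energy and the momentum are
\[
\E_\beta(U)=\tfrac12\|U\|_\beta^2-\tfrac14\|U\|_{L^4}^4,\qquad\PP(U)=(D_sU,U),\qquad\text{where }\|U\|_\beta^2=(A_\beta U,U).
\]
The differential of $\E_\beta$ at $U$ is $\Re(G(U),\cdot)$.

On $V_0^+$ we have $A_\beta=D_s=L$. On the other spaces $V_n^\pm$, we have $\eps A_\beta=(n+1\mp\beta)|D_s|$ by \eqref{eq:hermite}, and this lies between $L/2$ and $2L$. Therefore
\begin{equation}\label{eq:norms}
\|U\|^2\le\|U\|_\beta^2=\|U^+\|^2+\|W\|_\beta^2,\qquad\tfrac12\|W\|^2\le\eps\|W\|_\beta^2\le2\|W\|^2 .
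\end{equation}
Let $\rho(U)$ be the distance from $U$ to $\M$ for the norm $\|\cdot\|_\beta$. It is continuous on $\HH_\beta$, and
\[
\rho(U)^2=d(U^+,\M)^2+\|W\|_\beta^2\ge d(U,\M)^2 .
\]
We will deduce the two main theorems from the following one.

\begin{thm}\label{thm:U}
There are absolute constants $K\ge1$ and $\kappa>0$ with the following property. Let $\beta\in(0,1]$, $U_0\in\HH_\beta$ and $\eta>0$ satisfy
\begin{equation}\label{eq:small}
K\big(\rho(U_0)+\sqrt\eps\big)<\eta\le\tfrac18 .
\end{equation}
Then \eqref{eq:U} has a global weak solution $U$ such that:
\begin{enumerate}
\item[(a)] $d(U(t),\M\cup\{0\})\le\eta$ for all $t\in\R$;
\item[(b)] if $\alpha$ is a scale of $U(t_0)$, then $d(U(t),\M)\le\eta$ whenever $|t-t_0|\le\kappa/(\eta\alpha^2)$.
\end{enumerate}
\end{thm}

\subsection{A Lyapunov functional}

The next lemma fixes the constant $K$.

\begin{lem}\label{lem:trap}
There is $K\ge1$ with the following property. Let $I\ni0$ be an interval, and let $U\in C(I,\HH_\beta)$ be a curve along which $\E_\beta$ and $\PP$ are constant. If $U(0)$ satisfies \eqref{eq:small}, then $\rho(U(t))<\eta$ for all $t\in I$.
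\end{lem}

\begin{proof}
The functional
\[
\Phi_\beta=4\E_\beta+2(\PP-1)^2-1
\]
is constant along the curve, and it coincides with $\Phi$ on $\HH^+$. Consider any $U\in\HH_\beta$ with $\rho(U)\le1$, so that $\|U\|\le2$. Replacing $U$ by $U^+$ changes $\PP(U)$ and $\|U\|_{L^4}^4$ by at most $C\|W\|$. Hence, by \eqref{eq:norms},
\[
\Big|\Phi_\beta(U)-\Phi(U^+)-2\|W\|_\beta^2\Big|\le C\|W\|\le C\sqrt\eps\,\|W\|_\beta\le\|W\|_\beta^2+C\eps .
\]
Together with Proposition~\ref{prop:key} and \eqref{eq:upper}, this gives
\[
\tfrac1{64}\rho(U)^2-C\eps\le\Phi_\beta(U)\le C\big(\rho(U)^2+\eps\big).
\]
So there is an absolute constant $K\ge1$ such that $\rho(U(t))\le K(\rho(U(0))+\sqrt\eps)<\eta$ whenever $\rho(U(t))\le1$. The continuous function $t\mapsto\rho(U(t))$ starts below $\eta$ and never takes the value $\eta$.
\end{proof}

\subsection{Construction of approximate solutions}

Assume \eqref{eq:small}, and let $J_n=\mathbf 1_{[1/n,n]}(L)$. This projector commutes with $D_s$ and $\Pi_0^+$, and all the $\dot H^k$ norms are equivalent on its range. Thus $J_nG$ maps the Hilbert space $J_n\HH_\beta$ to itself and is Lipschitz on bounded sets. By the Cauchy--Lipschitz theorem, the problem
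\[
\partial_tU_n=iJ_nG(U_n),\qquad U_n(0)=J_nU_0
\]
has a maximal solution of class $C^1$ in this space. It satisfies
\[
\frac{\mathrm d}{\mathrm dt}\E_\beta(U_n)=\Re\big(G(U_n),iJ_nG(U_n)\big)=0,\qquad
\frac{\mathrm d}{\mathrm dt}\PP(U_n)=-2\Re\big(G(U_n),\partial_sU_n\big)=0 .
\]
The last equality is the derivative of the invariance of $\E_\beta$ under translations in $s$.

Since $J_nU_0\to U_0$ in $\HH$, condition \eqref{eq:small} holds for $J_nU_0$ when $n$ is large. Lemma~\ref{lem:trap} then gives
\begin{equation}\label{eq:trapped}
d(U_n(t),\M)\le\rho(U_n(t))<\eta .
\end{equation}
In particular $\|U_n(t)\|\le2$, so $U_n$ is global and \eqref{eq:trapped} holds for all $t\in\R$.

\subsection{Weak convergence}

Here $\beta$ is fixed. The functions $\partial_tU_n$ are bounded in $\dot H^{-1}$, uniformly in $n$ and $t$. So $t\mapsto(U_n(t),\varphi)$ is uniformly bounded and uniformly Lipschitz for each $\varphi\in\dot H^1\cap\dot H^{-1}$, and these $\varphi$ are dense in the separable space $\dot H^{-1}$. Ascoli's theorem and a diagonal extraction provide a weakly continuous map $U:\R\to\HH_\beta$ and a subsequence along which $U_n(t)\rightharpoonup U(t)$ for every $t$.

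At each time, the convergence is strong in $L^2_{\rm loc}$ and the sequence is bounded in $L^4$. Hence $|U_n|^2U_n\rightharpoonup|U|^2U$ in $L^{4/3}$, and $G(U_n(t))\rightharpoonup G(U(t))$ in $\dot H^{-1}$. As $J_n\varphi\to\varphi$ in $\dot H^1$, dominated convergence yields
\begin{equation}\label{eq:weak}
(U(t)-U_0,\varphi)=i\int_0^t\big(G(U(\tau)),\varphi\big)\d\tau,\qquad\varphi\in\dot H^1\cap\dot H^{-1}.
\end{equation}
Thus $U$ is a global weak solution of \eqref{eq:U}.

Now fix $t$. By \eqref{eq:trapped}, there are $V_n\in\M$ with $\|U_n(t)-V_n\|<\eta$. By \eqref{eq:compact}, a subsequence of $(V_n)$ converges weakly to some $V\in\M\cup\{0\}$, and then $\|U(t)-V\|\le\eta$. This proves part (a) of Theorem~\ref{thm:U}.

\subsection{Control of the scale}

We turn to part (b). The map
\[
V\mapsto\Pi_0^+G(V)=D_sV^+-\Pi_0^+(|V|^2V)
\]
does not depend on $\beta$, and it is Lipschitz from the ball $\|V\|\le2$ to $\dot H^{-1}$. It vanishes on $\M\cup\{0\}$ by \eqref{eq:EL}. Part (a) therefore implies that
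\[
\|\Pi_0^+G(U(t))\|_{\dot H^{-1}}\le C\eta\qquad\text{for all }t\in\R .
\]
Suppose that $\|U(t_0)-T_XQ\|\le\frac14$, with $X=(s_0,\theta,\alpha)$. The function
\[
\varphi=LT_XQ=\alpha^2\,T_XD_sQ
\]
belongs to $\HH^+\cap\dot H^{-1}$, and $\|\varphi\|=\alpha^2\|D_sQ\|$. Inserting it in \eqref{eq:weak}, we find an absolute constant $C_1$ such that
\[
\big|\langle U(t)-U(t_0),T_XQ\rangle\big|\le C_1\eta\,\alpha^2|t-t_0| .
\]
Let $\kappa=1/(4C_1)$. If $|t-t_0|\le\kappa/(\eta\alpha^2)$, then
\[
\|U(t)\|\ge\Re\langle U(t),T_XQ\rangle\ge1-\tfrac14-\tfrac14>\eta ,
\]
so part (a) leaves only the possibility $d(U(t),\M)\le\eta$. Theorem~\ref{thm:U} is proved.

\subsection{Proof of the main results}

In Theorem~\ref{thm:Q}, we have $\eps=0$ and $\rho(U_0)<r$. In Theorem~\ref{thm:Qbeta}, we have $U_0=u_0/\sqrt\eps$ and $\sqrt\eps<r$, and Proposition~\ref{prop:rate} below gives $\rho(Q_\beta)\le Cr$. Under the first assumption on $u_0$,
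\[
\rho(U_0)=d(U_0,\M)\le r+d(Q_\beta,\M)\le Cr .
\]
Under the second one, $\|U_0-Q_\beta\|<\sqrt\eps\,r$, so that by \eqref{eq:norms}
\[
\rho(U_0)\le\|U_0-Q_\beta\|_\beta+\rho(Q_\beta)\le\sqrt2\,r+Cr .
\]
In all cases, \eqref{eq:small} holds with $\eta=C_2r$ for an absolute constant $C_2$, provided that $r_0$ is small. Since $Q_\beta\to Q$, we may also assume that $\|U_0-Q\|\le\frac14$. In other words, $1$ is a scale of $U_0$.

Let $U$ be given by Theorem~\ref{thm:U}, and let
\[
\mathcal G=\{t\in\R:\ d(U(t),\M)\le\eta\}.
\]
By (a), $\|U(t)\|\le\eta$ outside $\mathcal G$. For $t\in\mathcal G$, the function $U(t)$ has a scale, so (b) shows that $\mathcal G$ is open. It also shows that $\mathcal G$ contains $[-\kappa/\eta,\kappa/\eta]$. Let $(\tau_-,\tau_+)$ be the connected component of $0$ in $\mathcal G$. If $\tau_\pm$ is finite, it does not belong to $\mathcal G$, and (b) gives
\[
|\tau_\pm-t|>\frac{\kappa}{\eta\,\alpha(t)^2}
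\]
for every $t\in(\tau_-,\tau_+)$ and every scale $\alpha(t)$ of $U(t)$.

It remains to return to $u$. Translations in $s$ change neither the distances to the orbits nor the scales. For $\beta=1$, we obtain points 1--3 of Theorem~\ref{thm:Q} with $T_\pm=\tau_\pm$. For $\beta<1$, the invariance of the norm under $T_X$ gives
\[
d(U(t),\Qbeta)\le d(U(t),\M)+d(Q_\beta,\M)\le d(U(t),\M)+Cr ,
\]
and we obtain points 1--3 of Theorem~\ref{thm:Qbeta} with $T_\pm=\tau_\pm/\eps$.

Finally, $\E_\beta(U)$ and $\PP(U)$ are linear combinations of the two quantities assumed to be conserved in the last assertion of each theorem. These assertions therefore follow from Lemma~\ref{lem:trap}. \qed

\section{Appendix: distance from \texorpdfstring{$Q_\beta$}{Q beta} to the orbit of \texorpdfstring{$Q$}{Q}}

\begin{prop}\label{prop:rate}
For all $\beta\in(0,1)$, every ground state satisfies $\rho(Q_\beta)\le C\sqrt{1-\beta}$.
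\end{prop}

\begin{proof}
Let $I_\beta$ be the minimum of $\|U\|_\beta^4/\|U\|_{L^4}^4$. The equation for $Q_\beta$ gives $\|Q_\beta\|_\beta^2=\|Q_\beta\|_{L^4}^4=I_\beta$. The Folland--Stein inequality and the test function $Q$ show that $1/C\le I_\beta\le1$.

Pairing the equation with $R=Q_\beta-Q_\beta^+$ and using \eqref{eq:norms}, we get
\[
\|R\|_\beta^2=(|Q_\beta|^2Q_\beta,R)\le C\|R\|\le C\sqrt\eps\,\|R\|_\beta .
\]
Hence $\|R\|_\beta\le C\sqrt\eps$ and $\|R\|\le C\eps$. It follows that $\|Q_\beta^+\|^2$ and $\|Q_\beta^+\|_{L^4}^4$ are both equal to $I_\beta+O(\eps)$. By Proposition~\ref{prop:key},
\[
0\le\|Q_\beta^+\|^4-\|Q_\beta^+\|_{L^4}^4=-I_\beta(1-I_\beta)+O(\eps).
\]
Therefore $I_\beta=1+O(\eps)$ and $\Phi(Q_\beta^+)=O(\eps)$. The same proposition now yields
\[
\rho(Q_\beta)^2\le64\,\Phi(Q_\beta^+)+\|R\|_\beta^2\le C\eps .\qedhere
\]
\end{proof}

\end{document}
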